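\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bRic}{\mathbf{Ric}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Gam}{\Gamma_{A}{}^{C}{}_{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Patterson--Walker ambient metrics by scaling]{Ambient metrics of
Patterson--Walker metrics by a scaling argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Patterson--Walker metric of an affine connection, Hammerl,
Sagerschnig, \v{S}ilhan, Taghavi-Chabert and \v{Z}\'adn\'ik found an explicit,
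globally Ricci-flat Fefferman--Graham ambient metric. We give a short proof of
their theorem which uses only the Koszul formula and the symmetries of the
curvature tensor. The metric has homotheties contracting the ambient space onto
a submanifold of half its dimension. Since they preserve the Ricci tensor, it
is enough to compute along this submanifold, where a single trace gives the
result. The same scaling shows that the $Q$-curvature vanishes.
\end{abstract}

\maketitle

\section{Introduction and main result}

The ambient construction of Fefferman and Graham \cite{FG85,FG12} associates to
a conformal manifold $(M,[g])$ a metric in two more dimensions. In normal form
with respect to $g$, this is a metric
\begin{equation}\label{FG}
 \bg=2\rho\,dt\odot dt+2t\,dt\odot d\rho+t^2g_\rho,\qquad g_0=g,
\end{equation}
defined near $\rho=0$ in $\bM=\rr_+\times M\times\rr$, where $g_\rho$ is a
family of metrics on $M$ to be determined from the equation $\Ric(\bg)=0$. In
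general one solves this equation only as a power series in $\rho$, and in even
dimensions the series is obstructed by a conformally invariant tensor. Exact
solutions are known for special classes, among them Einstein metrics
\cite{FG12} and many pp-waves \cite{LN}.

Another such class consists of the metrics of Patterson and Walker \cite{PW}.
Let $D$ be a torsion-free connection on a manifold $N$ of dimension $n\geq2$,
with Christoffel symbols $\Gam$ in local coordinates $x^A$, and let $p_A$ be
the corresponding fibre coordinates on $M=T^*N$. The \emph{Patterson--Walker
metric} pairs the horizontal and vertical distributions of $T^*N$:
\begin{equation}\label{PW}
 g=2\,dx^A\odot\bigl(dp_A-\Gam\,p_C\,dx^B\bigr).
\end{equation}
Our conventions are
$\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$,
$R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ and $\Ric(X,Y)=\tr(Z\mapsto R(Z,X)Y)$. We give a
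new proof of the following result of Hammerl, Sagerschnig, \v{S}ilhan,
Taghavi-Chabert and \v{Z}\'adn\'ik \cite[Theorem~1]{HSSTZa}.

\begin{thm}\label{thm1}
Suppose that the torsion-free connection $D$ preserves a volume form, and write
$\Ric_{AB}$ for its Ricci tensor. Then
\begin{equation}\label{ambient}
 \bg=2\rho\,dt\odot dt+2t\,dt\odot d\rho
 +t^2\Bigl(g+\frac{2\rho}{n-1}\Ric_{AB}\,dx^A\odot dx^B\Bigr)
\end{equation}
is a Fefferman--Graham ambient metric for the conformal class of \eqref{PW},
defined and Ricci-flat on all of $\bM=\rr_+\times T^*N\times\rr$.
\end{thm}

In particular, the obstruction tensor of $[g]$ vanishes. The volume form will
play no role in the proof.

Two arguments are given in \cite{HSSTZa}. One, which is outlined there,
substitutes \eqref{ambient} into the general equations \cite[(3.17)]{FG12} for
the Ricci tensor of \eqref{FG}. Anderson, Leistner, Lischewski and Nurowski
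\cite{ALLN} analyse these equations for a wider class of Walker metrics. The
other argument forms the Thomas cone of the projective class of $D$, takes the
Patterson--Walker metric of the cone, and transforms it into \eqref{ambient} by
a change of coordinates; it is extended in \cite{HSSZ}. Both arguments of
\cite{HSSTZa} take as input the curvature of a Patterson--Walker metric on the
whole cotangent bundle, as computed in \cite{HSSTZb}.

The proof in the next section needs neither that computation, nor the equations
\cite[(3.17)]{FG12}, nor any projective geometry. It rests on the fact that
\eqref{ambient} is linear in $(p,\rho)$. Rescaling these variables is thus a
homothety, and the Ricci tensor is determined by its restriction to
$p=\rho=0$. This homothety is recorded in \cite[Remark~2.1]{HSSTZa} as a
by-product of the construction; what is new here is its use to prove
Ricci-flatness. The idea of constraining curvature at the fixed points of a
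homothety is known from Schmidt's treatment of the scalar invariants of plane
waves \cite{Schmidt}.

\section{Ricci curvature of the ambient metric}

Let $P$ be any symmetric $2$-tensor on $N$, and let
$\bg=\ip{\cdot\,}{\cdot}$ be given by \eqref{FG} with $g_\rho=g+2\rho P$, where
$P$ is pulled back to $T^*N$. This is a globally defined tensor on $\bM$. Put
$T=t\pa_t$ and $\pa_A=\pa_{x^A}$. Then $T,\pa_A,\pa_\rho,\pa_{p_A}$ is the
coordinate frame of $(\log t,x,\rho,p)$, and its only non-zero inner products
are
\begin{equation}\label{gram}
\begin{aligned}
 \ip{T}{\pa_\rho}&=t^2, &\qquad \ip{T}{T}&=2t^2\rho,\\
 \ip{\pa_A}{\pa_{p_B}}&=t^2\delta_A^B, &
 \ip{\pa_A}{\pa_B}&=2t^2\bigl(\rho P_{AB}-\Gam\,p_C\bigr).
\end{aligned}
\end{equation}
The Gram matrix is
$t^2\bigl(\begin{smallmatrix}*&I\\ I&0\end{smallmatrix}\bigr)$, so $\bg$ is a
metric of signature $(n+1,n+1)$ on all of $\bM$. We write $\nabla$, $\bR$ and
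$\bRic$ for its Levi-Civita connection, curvature and Ricci tensor.

\smallskip
\noindent\emph{Scaling.}
Let $\phi_\la(t,x,p,\rho)=(t,x,\la p,\la\rho)$. Every term of $\bg$ is linear
in $(p,\rho,dp,d\rho)$, so $\phi_\la^*\bg=\la\bg$. A constant factor in a
metric does not change its Ricci tensor, hence $\phi_\la^*\bRic=\bRic$ for
$\la>0$. Letting $\la\to0$ gives
\begin{equation}\label{limit}
 \bRic=\phi_0^*\bRic .
\end{equation}
The map $\phi_0$ is the projection onto
$\Sigma=\{p=0,\ \rho=0\}=\rr_+\times N$. \emph{It therefore suffices to compute
$\bRic$ at points of $\Sigma$, on the vectors $T$ and $\pa_A$.}

\smallskip
\noindent\emph{Two derivatives.}
As for any metric \eqref{FG}, cf.\ \cite{FG12}, the form
$\ip{T}{\cdot}=d(t^2\rho)$ is closed and $\mathcal{L}_T\bg=2\bg$. These are the
skew and symmetric parts of the identity
\begin{equation}\label{euler}
 \nabla T=\id .
\end{equation}
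It implies $\bR(\cdot,\cdot)T=0$. By the curvature symmetries, also
$\bR(T,\cdot)=0$ and $\bRic(T,\cdot)=0$.

Next, the only entries of \eqref{gram} that depend on $x$ are the
$\ip{\pa_A}{\pa_B}$, and they vanish identically on $\Sigma$. Along $\Sigma$,
the Koszul formula for $\nabla_{\pa_A}\pa_B$ thus has just one term:
\[
 \ip{\nabla_{\pa_A}\pa_B}{\cdot}=-\tfrac12\,d\ip{\pa_A}{\pa_B}
 =t^2\bigl(\Gam\,dp_C-P_{AB}\,d\rho\bigr)
 =\ip{\Gam\,\pa_C-P_{AB}T}{\cdot}.
\]
In other words, for vector fields $X,Y$ on $N$, regarded as fields on $\Sigma$,
\begin{equation}\label{gauss}
 \nabla_XY=D_XY-P(X,Y)\,T .
\end{equation}

\smallskip
\noindent\emph{The trace.}
As $X$ and $Y$ are tangent to $\Sigma$, we may insert \eqref{gauss} into the
definition of the curvature. With \eqref{euler}, this gives
\begin{equation}\label{jacobi}
 \bR(Y,X)X\equiv R(Y,X)X-P(X,X)\,Y+P(Y,X)\,X \pmod{T}.
\end{equation}
Now $\bRic(X,X)$ is the $\bg$-trace of the symmetric form
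$(U,V)\mapsto\ip{\bR(U,X)X}{V}$, which is zero for $U=T$. By \eqref{gram}, the
inverse metric along $\Sigma$ is
$2t^{-2}(T\odot\pa_\rho+\pa_A\odot\pa_{p_A})$, and
$t^{-2}\ip{\cdot}{\pa_{p_A}}=dx^A$. Hence, by \eqref{jacobi},
\[
 \bRic(X,X)=2\,dx^A\bigl(\bR(\pa_A,X)X\bigr)
 =2\bigl(\Ric(X,X)-nP(X,X)+P(X,X)\bigr).
\]
Together with $\bRic(T,\cdot)=0$ and \eqref{limit}, this shows that on all of
$\bM$
\begin{equation}\label{ricci}
 \bRic=2\bigl(\Ric_{AB}-(n-1)P_{AB}\bigr)\,dx^A\odot dx^B .
\end{equation}
For $P=\frac1{n-1}\Ric_{AB}\,dx^A\odot dx^B$ the metric $\bg$ is
\eqref{ambient}, and \eqref{ricci} vanishes. Since $\bg$ has the form
\eqref{FG}, Theorem~\ref{thm1} is proved. \qed

\begin{rema}
For this choice of $P$, equations \eqref{euler} and \eqref{gauss} say that
$\Sigma$ is totally geodesic and carries Thomas's cone connection
\cite{Thomas}, the starting point of the geometric proof in \cite{HSSTZa}. The
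contraction of \eqref{jacobi} is the classical one showing that this connection
is Ricci-flat. The factor $2$ in \eqref{ricci} is familiar from the block form
of the Jacobi operator of a Patterson--Walker metric, see \cite{GKVV}. These
facts explain the computation but are not used in it.
\end{rema}

\begin{rema}
The ambient metrics of the modified Patterson--Walker metrics $g+\Phi$, where
$\Phi$ is a symmetric $2$-tensor on $N$, were found in \cite[Theorem~D]{HSSZ}.
They are covered by the same limit. Let $\bg$ be \eqref{ambient}. The metrics
$\bg+\la t^2\Phi$ are non-degenerate for all $\la$, and
$\phi_\la^*(\bg+\la t^2\Phi)=\la(\bg+t^2\Phi)$. Thus, as $\la\to0$,
\[
 \Ric(\bg+t^2\Phi)=\phi_\la^*\Ric(\bg+\la t^2\Phi)
 \longrightarrow\phi_0^*\Ric(\bg)=0 .
\]
\end{rema}

Ambient metrics in even dimensions need not be unique. To close the section, we
observe that the scaling symmetry singles out \eqref{ambient}.

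\begin{thm}\label{thm2}
Let $g$ be the Patterson--Walker metric of a torsion-free connection. Among the
smooth metrics \eqref{FG} on $\bM$ with $\phi_\la^*\bg=\la\bg$ for all $\la>0$,
exactly one is Ricci-flat, namely \eqref{ambient}.
\end{thm}

\begin{proof}
Let $m_\la$ be fibre multiplication by $\la$ on $T^*N$, so that
$m_\la^*g=\la g$. The scaling condition reads $m_\la^*g_{\la\rho}=\la g_\rho$.
Differentiating at $\la=0$ gives
$g_\rho=g+\rho\,m_0^*(\pa_\rho g_\rho|_{\rho=0})$. As $m_0$ factors through
$N$, this is $g+2\rho P$ for a symmetric tensor $P$ on $N$. Now apply
\eqref{ricci}.
\end{proof}

\section{Vanishing of the $Q$-curvature}

In dimension $2n$, Branson's $Q$-curvature \cite{Branson} is a natural scalar
invariant of the metric which satisfies $Q_{\la g}=\la^{-n}Q_g$ for constants
$\la>0$. Its vanishing for Patterson--Walker metrics is deduced in
\cite[Theorem~3]{HSSTZa} from the ambient Laplacian. The scaling argument,
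here essentially that of \cite{Schmidt}, gives it without the ambient metric.

\begin{thm}
The Patterson--Walker metric $g$ of any torsion-free connection has $Q_g=0$.
\end{thm}

\begin{proof}
By naturality, $m_\la^*Q_g=Q_{m_\la^*g}=Q_{\la g}=\la^{-n}Q_g$. Therefore
$Q_g(x,p)=\la^nQ_g(x,\la p)$ for all $\la>0$, and the right-hand side tends to
zero with $\la$.
\end{proof}

\begin{thebibliography}{HSSTZb}

\bibitem[ALLN]{ALLN}
I.~M. Anderson, T.~Leistner, A.~Lischewski and P.~Nurowski,
\emph{Conformal Walker metrics and linear Fefferman--Graham equations},
arXiv:1609.02371.

\bibitem[Br]{Branson}
T.~P. Branson, \emph{The functional determinant}, Lecture Notes Series 4,
Seoul National University, 1993.

\bibitem[FG85]{FG85}
C.~Fefferman and C.~R. Graham, \emph{Conformal invariants}, Ast\'erisque,
num\'ero hors s\'erie (1985), 95--116.

\bibitem[FG12]{FG12}
C.~Fefferman and C.~R. Graham, \emph{The ambient metric}, Annals of
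Mathematics Studies 178, Princeton University Press, 2012; arXiv:0710.0919.

\bibitem[GKVV]{GKVV}
E.~Garc\'ia-R\'io, D.~N. Kupeli, M.~E. V\'azquez-Abal and
R.~V\'azquez-Lorenzo, \emph{Affine Osserman connections and their Riemann
extensions}, Differential Geom. Appl. \textbf{11} (1999), 145--153.

\bibitem[HSSTZa]{HSSTZa}
M.~Hammerl, K.~Sagerschnig, J.~\v{S}ilhan, A.~Taghavi-Chabert and
V.~\v{Z}\'adn\'ik, \emph{Fefferman--Graham ambient metrics of
Patterson--Walker metrics}, arXiv:1608.06875.

\bibitem[HSSTZb]{HSSTZb}
M.~Hammerl, K.~Sagerschnig, J.~\v{S}ilhan, A.~Taghavi-Chabert and
V.~\v{Z}\'adn\'ik, \emph{Conformal Patterson--Walker metrics},
arXiv:1604.08471.

\bibitem[HSSZ]{HSSZ}
M.~Hammerl, K.~Sagerschnig, J.~\v{S}ilhan and V.~\v{Z}\'adn\'ik,
\emph{Modified conformal extensions}, arXiv:2301.04238.

\bibitem[LN]{LN}
T.~Leistner and P.~Nurowski, \emph{Ambient metrics for $n$-dimensional
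$pp$-waves}, arXiv:0810.2903.

\bibitem[PW]{PW}
E.~M. Patterson and A.~G. Walker, \emph{Riemann extensions}, Quart. J. Math.
Oxford Ser. (2) \textbf{3} (1952), 19--28.

\bibitem[Sch]{Schmidt}
H.-J. Schmidt, \emph{Why do all the curvature invariants of a gravitational
wave vanish?}, arXiv:gr-qc/9404037.

\bibitem[Th]{Thomas}
T.~Y. Thomas, \emph{The differential invariants of generalized spaces},
Cambridge University Press, 1934.

\end{thebibliography}

\end{document}
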